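\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Keum's criterion for quotients of fake projective planes]
{A short proof of Keum's criterion for quotients of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keum's criterion for a $\bbQ$-homology
projective plane to be covered by a fake projective plane. Three of its
four cases are proved in full. The case of three cusps is proved when the
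first homology has no $3$-torsion, and is otherwise reduced to the
splitting of an extension of finite abelian groups. We do not prove that
this extension always splits. The original argument has a gap at the same
point.
\end{abstract}
\maketitle

A compact complex surface other than $\bbP^2$ whose Betti numbers are those
of $\bbP^2$ is called a {\it fake projective plane}. These surfaces are ball
quotients, and they were enumerated by Prasad and Yeung \cite{PY} and by
Cartwright and Steger \cite{CS}. A non-trivial group acting faithfully on
one of them is $C_3$, $C_3^2$, $C_7$ or the non-abelian group of order
$21$. For each of these groups, Keum \cite{K08} determined the singularities
of the quotient and the type of its minimal resolution.

Two definitions are needed to describe the quotients. A {\it
$\bbQ$-homology projective plane} is a normal projective surface with Betti
numbers $1,0,1,0,1$. By an {\it $(a,b)$-elliptic surface} we mean a
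relatively minimal elliptic surface with $p_g=q=0$ whose multiple fibres are
two in number, of multiplicities $a$ and $b$. Its fundamental group is cyclic
of order $\gcd(a,b)$ \cite{D}. For $(a,b)=(2,3)$ or $(2,4)$ it has Kodaira
dimension $1$, and $K$ is nef with $K^2=0$.

The main theorem of \cite{K} is a converse to \cite{K08}: a surface that
looks like one of the four quotients is covered by a fake projective plane.
We prove the following.

\begin{theorem}\label{main}
Let $Z$ be a $\bbQ$-homology projective plane, with smooth locus $Z^0$ and
minimal resolution $\tilde Z$.
\begin{enumerate}
\item Suppose that the singularities of $Z$ are three points of type
$\frac13(1,2)$, and that $\tilde Z$ is minimal of general type with $p_g=0$,
$K^2=3$. If $H_1(Z,\bbZ)$ has no element of order $3$, then some $C_3$-cover
$X\to Z$ branched at these points is a fake projective plane. In general,
such a cover exists if and only if the surjection
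$H_1(Z^0,\bbZ)\to H_1(Z,\bbZ)$ splits.
\item Suppose that the singularities are four points of type
$\frac13(1,2)$, and that $\tilde Z$ is minimal of general type with $p_g=0$,
$K^2=1$. Then there are $C_3$-covers $X\to Y\to Z$ with $X$ a fake projective
plane. Here $Y\to Z$ is branched at three of the points, and $X\to Y$ at the
three points over the fourth.
\item Suppose that the singularities are three points of type
$\frac17(1,5)$, and that $\tilde Z$ is $(2,3)$- or $(2,4)$-elliptic. Then some
$C_7$-cover $X\to Z$ branched at these points is a fake projective plane.
\item Suppose that the singularities are three points of type
$\frac13(1,2)$ and one of type $\frac17(1,5)$, and that $\tilde Z$ is $(2,3)$-
or $(2,4)$-elliptic. Then there are a $C_3$-cover $Y\to Z$ branched at the
first three points, and a $C_7$-cover $X\to Y$ branched at the three points
over the last, with $X$ a fake projective plane.
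\end{enumerate}
\end{theorem}

\begin{remark}\label{short}
Parts (2), (3) and (4) are exactly those of \cite[Theorem 0.4]{K}. {\it Part
(1) falls short of the statement there}, which asserts that the cover exists
even when $H_1(Z,\bbZ)$ has $3$-torsion. The argument given in \cite{K} for
that situation, in (1) and in (2), is not valid; see Remark \ref{gap}. We
replace it for (2). For (1) we can neither prove nor disprove the
unconditional assertion.

As we recall it, the journal version \cite{K12} adds the hypothesis that
$H_1(Z,\bbZ)$ has no element of order $3$, but we have not been able to check
this against its text. Under that hypothesis, Sections 1 and 2 contain the
entire proof of all four parts.
\end{remark}

The only earlier proof known to us is Keum's. Most of it is spent on showing
that the covers have irregularity zero. It first obtains $p_g=q\le 2$ from
the Castelnuovo--de Franchis theorem and the classification of surfaces with
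$p_g=q=3$. It then excludes $q=1,2$ by two Lefschetz formulas and a study of
Albanese maps. Part (4) also needs an analysis of singular fibres, with the
$(2,4)$ case taken from a separate paper.

None of this is used here. We observe that a cyclic cover of prime degree of
a $\bbQ$-homology projective plane, branched at exactly three points, is
again a $\bbQ$-homology projective plane (Proposition \ref{cover}). The proof
takes a few lines and serves all four cases. The analysis of singular fibres
is replaced by one intersection number.

The lattice count that produces the covers is Keum's \cite{K06}, \cite{K}.
We carry it out modulo $p$, as is usual for codes of cusps (see \cite{BRR}
and its references). Attaching the invariant class $i\omega\wedge\bar\omega$
to an eigenform $\omega$ is also a known device. It goes back at least to
Beauville \cite{Be}, and Borisov, Rito and Roulleau \cite{BRR} recently
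applied it to covers branched at cusps.

\bigskip
{\bf Notation}
\begin{itemize}
\item $Y^0$, $\tilde Y$: the smooth locus and the minimal resolution of a
normal surface $Y$
\item $e(Y)$, $b_i(Y)$: its Euler number and Betti numbers
\item $C_n$: a cyclic group of order $n$
\item {\it character}: a homomorphism to $\bbQ/\bbZ$
\end{itemize}

\section{Preliminaries}

In this section $Z$ is a $\bbQ$-homology projective plane whose singular
points are of type $\frac13(1,2)$ or $\frac17(1,5)$. We call them points of
{\it order} $3$ and $7$. Their exceptional curves form chains with
self-intersections $(-2,-2)$ and $(-2,-2,-3)$. Fix $p\in\{3,7\}$, let $n$ be
the number of points of order $p$, and assume that
\[
n=3,\qquad\text{or}\qquad p=3\ \text{ and }\ n=4 .
\]

The group $\pi_1(Z)=\pi_1(\tilde Z)$ is the quotient of $\pi_1(Z^0)$ by the
normal closure of the local fundamental groups. In particular
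$H_1(Z^0,\bbZ)$ is finite. A character of $\pi_1(Z^0)$ is {\it ramified} at
a singular point if it is non-zero on the local group of that point. Let
$A(Z)$ be the group of characters of $p$-power order, and $A_0(Z)$ the
subgroup of those ramified nowhere. Then $A_0(Z)$ is dual to the $p$-part of
$H_1(Z,\bbZ)$.

\begin{lemma}\label{char}
We have $A(Z)/A_0(Z)\cong C_p^{\,n-2}$. Every ramified element of $A(Z)$ is
ramified at exactly three points, and at each point of order $p$ some element
of $A(Z)$ is ramified.
\end{lemma}

\begin{proof}
Let $R$ be the lattice spanned by the exceptional curves $E_1,\dots,E_r$, and
let $\Lambda=H_2(\tilde Z,\bbZ)/(\text{torsion})$, which is unimodular of
rank $r+1$. Consider the exact sequence
\[
H_2(\tilde Z,\bbZ)\to H_2(\tilde Z,Z^0;\bbZ)=\bbZ^r\to H_1(Z^0,\bbZ).
\]
The first map is $x\mapsto(x\cdot E_j)_j$, and the second sends the basis to
the meridians $\mu_j$ of the $E_j$. Hence a character with values $b_j/p$ on
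the $\mu_j$ exists if and only if $\sum b_jE_j\in p\Lambda$. The meridians of
a chain generate its local group, so
\[
A(Z)/A_0(Z)\cong C:=\ker(R/pR\to\Lambda/p\Lambda).
\]
Put $k=\dim_{\bbF_p} C$.

The radical of $R/pR$ contains $C$. It has a basis
$\Delta_1,\dots,\Delta_n$, with one vector for each point of order $p$. Along
the corresponding chain, $\Delta_i$ has coefficients $(1,2)$ if $p=3$ and
$(1,2,3)$ if $p=7$. Thus $\Delta_i^2=-6$ or $-21$. The image of $R/pR$ in
$\Lambda/p\Lambda$ has dimension $r-k$. Its orthogonal complement therefore
has dimension $k+1$, and contains the image of the radical, of dimension
$n-k$. So $2k\ge n-1$, which for $n=3,4$ means $k\ge n-2$.

If $\sum c_i\Delta_i\in p\Lambda$, its square is divisible by $p^2$, so
$\sum c_i^2\equiv0\pmod p$. Since $-1$ is not a square modulo $p$, the number
of $c_i$ prime to $p$ is not $1$ or $2$. For $p=3$ it is not $4$ either. It
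follows that the projection of $C$ to any $n-2$ of the coordinates $c_i$ is
injective, hence bijective. This gives all the assertions.
\end{proof}

A ramified character $\chi$ of order $p$ defines a connected \'etale
$C_p$-cover of $Z^0$. It extends to a finite cover $Y\to Z$ with $Y$ normal
and projective, and $\pi_1(Y^0)=\ker\chi$. Over each of the three points
where $\chi$ is ramified, $Y$ has a single point, which is smooth. Elsewhere
the cover is \'etale.

\begin{proposition}\label{cover}
The surface $Y$ is a $\bbQ$-homology projective plane.
\end{proposition}

\begin{proof}
We have $e(Y)=p\,(e(Z)-3)+3=3$. By Poincar\'e duality over $\bbQ$, it is
enough to show that $b_1(Y)=b_1(\tilde Y)$ vanishes.

Let $\sigma$ generate the covering group. If $b_1(\tilde Y)>0$, there is a
holomorphic $1$-form $\omega\ne0$ on $\tilde Y$ which is an eigenvector of
$\sigma^*$. The class $\alpha=[\,i\omega\wedge\bar\omega\,]$ is
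$\sigma$-invariant and satisfies $\alpha^2=0$. It is non-zero, because its
product with a K\"ahler class is positive. It is orthogonal to the exceptional
curves, because they are rational. Hence $\alpha$ lies in
\[
H^2(Y,\bbR)^\sigma=H^2(Z,\bbR).
\]
But this space is spanned by an ample class, so it contains no non-zero class
of square zero.
\end{proof}

\section{The Proof of Theorem \ref{main}}

In all four cases $\tilde Z$ has Kodaira dimension at least $1$, so $Z$ is not
dominated by $\bbP^2$. A smooth surface obtained from $Z$ by one or two
applications of Proposition \ref{cover} is therefore a fake projective plane.
It remains only to find ramified characters of order $p$. If $H_1(Z,\bbZ)$ has
no $p$-torsion, then $A_0(Z)=0$, and Lemma \ref{char} provides them.

\subsection{The case: three points of type $\frac13(1,2)$}

The first assertion of (1) has just been proved. In general, the cover exists
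if and only if there is a ramified character of order $3$. By Lemma
\ref{char}, the kernel of $H_1(Z^0,\bbZ)\to H_1(Z,\bbZ)$ has order $3$. So
such a character is the same as a retraction onto this kernel, up to sign.
This proves the second assertion.

\subsection{The case: four points of type $\frac13(1,2)$}

We need a ramified character of order $3$ whose cover $Y$ again has a ramified
character of order $3$. Suppose that $H_1(Z,\bbZ)$ has no $3$-torsion, so that
$A(Z)\cong C_3^2$. Choose any non-zero $\chi\in A(Z)$, and choose
$\psi\in A(Z)$ ramified at the point where $\chi$ is not. The restriction of
$\psi$ to $\pi_1(Y^0)=\ker\chi$ is ramified at the three singular points of
$Y$, as required. If there is $3$-torsion, the two characters are supplied by
Proposition \ref{four} below.

\subsection{The case: three points of type $\frac17(1,5)$}

The group $\pi_1(Z)=\pi_1(\tilde Z)$ has order at most $2$. So $H_1(Z,\bbZ)$
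has no $7$-torsion, and (3) follows.

\subsection{The case: three points of type $\frac13(1,2)$ and one of type
$\frac17(1,5)$}

Again $\pi_1(Z)$ has order at most $2$. Taking $p=3$, we obtain a
$\bbQ$-homology projective plane $Y$ whose singularities are three points of
type $\frac17(1,5)$. It suffices to show that
$H_1(Y,\bbZ)=H_1(\tilde Y,\bbZ)$ has no $7$-torsion.

Let $Z'\to Z$ resolve only the point of order $7$. Both $K_{\tilde Z}$ and
$K_{\tilde Y}$ are pull-backs of $K_{Z'}$, so $K_{\tilde Y}$ is nef with square
zero. Suppose that $V\to\tilde Y$ is a connected \'etale cover of degree $7$.
Then $K_V$ is nef, $K_V^2=0$, and $p_g(V)\ge\chi(\mathcal O_V)-1=6$. An
exceptional $(-3)$-curve of $\tilde Y$ lifts to a curve $E\cong\bbP^1$ on $V$
with $K_V\cdot E=1$. Since $h^0(K_V|_E)=2<p_g(V)$, we have $K_V\sim E+D$ with
$D\ge0$. This gives
\[
0=K_V^2=K_V\cdot E+K_V\cdot D\ge1,
\]
a contradiction. \qed

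\section{Surfaces with $3$-torsion}

This section is needed only when $H_1(Z,\bbZ)$ has an element of order $3$.
Throughout, $p=3$, and we identify $\frac13\bbZ/\bbZ$ with $\bbF_3$.

\subsection{The case: four points of type $\frac13(1,2)$}

Here we have a choice among three covers $Y$, and we show that they cannot all
fail. The argument was suggested by the Scholz--Taussky theory of $3$-groups
with abelianization $C_3^2$ \cite{ST}. Its last step is a cochain form of the
relation between the triple Massey product and the Bockstein map \cite{Kr}.
No result of these papers is assumed.

\begin{proposition}\label{four}
Let $Z$ be as in Theorem \ref{main}(2). Then $Z$ has a ramified character of
order $3$ whose cover $Y$ again has a ramified character of order $3$.
\end{proposition}

\begin{proof}
A connected \'etale cover of $\tilde Z$ of degree $d$ is minimal of general
type, with $K^2=d$ and $p_g\ge d-1$. Noether's inequality $K^2\ge2p_g-4$
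\cite[VII.3]{BHPV} gives $d\le6$. So $A_0(Z)$ has order at most $3$.
Multiplication by $3$ then induces a map $C_3^2\cong A(Z)/A_0(Z)\to A_0(Z)$,
which has non-zero kernel. Hence there is a ramified character $\chi$ of
order $3$.

Put $\Gamma=\pi_1(Z^0)$. Let $b\in\Gamma$ generate the local group at a point
where $\chi$ is ramified, with $\chi(b)=1$. Let $c\in\Gamma$ generate the local
group at the point where $\chi$ is unramified. By Lemma \ref{char}, there is
$\psi\in A(Z)$ with $\psi(c)\ne0$. If $\psi$ can be chosen of order $3$, we
conclude as in Section 2. So assume that
\begin{equation}\label{bad}
\text{every homomorphism }\Gamma\to\bbF_3\text{ vanishes on }c .
\end{equation}
Then $\tau=3\psi$ generates $A_0(Z)$, and
$A(Z)=\langle\chi\rangle\oplus\langle\psi\rangle\cong C_3\oplus C_9$. For
$j\in\bbF_3$ put $\chi_j=\chi+j\tau$ and $\Gamma_j=\ker\chi_j$, so that
$\Gamma=\Gamma_j\rtimes\langle b\rangle$. The cover $Y_j$ defined by $\chi_j$
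is a $\bbQ$-homology projective plane with three singular points. Suppose that
no $Y_j$ has a ramified character of order $3$. We shall contradict
\eqref{bad}.

In the first two steps we fix $j$ and write $Y=Y_j$. Let $\sigma$ generate the
covering group, and put $N=1+\sigma+\sigma^2$.

\medskip\noindent
{\it Step 1. There is a ramified $t\in A(Y)$ with $Nt=0$.}

Let $L_1,L_2,L_3$ be the links of the singular points of $Y$, and consider the
restriction
\[
\rho:H^2(Y^0,\bbZ)\to\textstyle\bigoplus_i H^2(L_i,\bbZ)\cong C_3^3 .
\]
By Lefschetz duality, its cokernel is the image of $\bigoplus H_1(L_i,\bbZ)$ in
$H_1(Y^0,\bbZ)$. This has order $3$ by Lemma \ref{char}, so the image of $\rho$
has order $9$. As $\sigma$ permutes the links cyclically, it fixes only three
elements of $C_3^3$. Hence $\rho((\sigma-1)h)\ne0$ for some $h$.

The class $(\sigma-1)h$ is killed by $N$. It is torsion, because $\sigma$ acts
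trivially on $H^2(Y^0,\bbQ)=H^2(Y,\bbQ)$. The Bockstein map identifies torsion
classes in $H^2$ with characters, compatibly with restriction to the links. We
take for $t$ the $3$-primary part of $(\sigma-1)h$.

\medskip\noindent
{\it Step 2. There is an unramified $m\in A(Y)$ of order $3$ with
$Nm=\tau|_{\Gamma_j}$.}

We omit the restriction signs. A $\sigma$-invariant character of $\Gamma_j$
extends to $\Gamma_j\rtimes\langle b\rangle$, so
$A(Y)^\sigma=\langle\psi\rangle\cong C_9$. A non-zero $\sigma$-stable subgroup
of the $3$-group $A(Y)$ has a non-zero fixed element, and therefore contains
$\tau$. If $3A_0(Y)\ne0$, it follows that $\tau=3m'$ with $m'\in A_0(Y)$. Then
$\psi-m'$ is ramified of order $3$, contrary to our supposition. So
$3A_0(Y)=0$.

Since $A(Y)/A_0(Y)$ has order $3$, one of the characters $\psi\pm t$ is
unramified. Call it $m$. Then $3m=0$ and $Nm=3\psi=\tau$.

\medskip\noindent
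{\it Step 3. The three characters $m$ contradict \eqref{bad}.}

In the ring $\bbF_3[x]/(x^3)$, the element $s=1+x-x^2$ satisfies
$s^i=1+ix-i^2x^2$, and so has order $3$. Using the character $m$ of $\Gamma_j$,
define $f_j:\Gamma\to\bbF_3[x]/(x^3)$ by
\[
f_j(\gamma b^l)=\sum_{i=0}^2 m(b^{-i}\gamma b^i)\,s^i
\qquad(\gamma\in\Gamma_j).
\]
Conjugating $\gamma$ by $b$ multiplies the right side by $s$. Hence
\begin{equation}\label{cocycle}
f_j(gh)=f_j(g)+s^{\chi_j(g)}f_j(h)\qquad(g,h\in\Gamma).
\end{equation}
We have $f_j(b)=0$, and $f_j(c)=0$ because $m$ is unramified. As $Nm=\tau$ and
$\tau(b)=0$, we can write $f_j=\tau+u_jx+v_jx^2$ with functions
$u_j,v_j:\Gamma\to\bbF_3$.

For functions on $\Gamma$, put
$\partial\varphi(g,h)=\varphi(gh)-\varphi(g)-\varphi(h)$ and
$(\varphi\otimes\varphi')(g,h)=\varphi(g)\varphi'(h)$. Powers of functions are
taken pointwise. Then \eqref{cocycle} says that
\[
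\partial u_j=\chi_j\otimes\tau,\qquad
\partial v_j=\chi_j\otimes u_j-\chi_j^2\otimes\tau .
\]
Since $\partial(\tau^2)=-\tau\otimes\tau$, the function $u_j-u_0+j\tau^2$ is a
homomorphism. It vanishes on $b$, so it equals $\varepsilon_j\tau$ for some
$\varepsilon_j\in\bbF_3$. Replacing $f_j$ by $(1-\varepsilon_jx)f_j$ preserves
all the properties above and makes $u_j=u_0-j\tau^2$.

Put $v=v_0+v_1+v_2$. In $\bbF_3$ we have $\sum_j1=\sum_jj=0$ and
$\sum_jj^2=-1$, so
\[
\partial v=\sum_j\big((\chi+j\tau)\otimes(u_0-j\tau^2)
-(\chi+j\tau)^2\otimes\tau\big)=\tau\otimes\tau^2+\tau^2\otimes\tau .
\]
Now regard $\psi$ as a homomorphism to $\bbZ/9$, whose reduction modulo $3$ is
$\tau$. Define $w=(\psi-\psi^3)/3:\Gamma\to\bbF_3$. The binomial formula gives
\[
\partial w=-\tau\otimes\tau^2-\tau^2\otimes\tau .
\]
Thus $v+w$ is a homomorphism. But $v(c)=0$, while $\psi(c)=\pm3$ gives
$w(c)=\pm1$. This contradicts \eqref{bad}.
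\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The case: three points of type $\frac13(1,2)$}

What remains unproved of \cite[Theorem 0.4]{K} is that, for $Z$ as in Theorem
\ref{main}(1), the sequence
\begin{equation}\label{ext}
0\to C_3\to H_1(Z^0,\bbZ)\to H_1(Z,\bbZ)\to0
\end{equation}
splits even when its last term has $3$-torsion. Such torsion does occur: some
quotients of fake projective planes have fundamental group $C_3$ or $C_6$
\cite{CS}.

\begin{remark}\label{gap}
The proof of \cite[Lemma 2.1]{K}, which is used again in \cite[Lemma 2.3]{K},
starts from a relation $3L=B+\tau$ on $\tilde Z$. Here $B$ is supported on the
exceptional curves and $\tau$ is a torsion class of order $3^t$. Let
$\pi:V\to\tilde Z$ be the \'etale cover defined by $\tau$, with covering group
generated by $g$. The proof forms a triple cover $V'$ of $V$ inside the total
space of $\pi^*L$, and divides it by a lift of $g$ that is claimed to have
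order $3^t$.

However, $V'$ has equation $z^3=s_Bu$, where $s_B$ is the pull-back of the
section defining $B$ and $u$ trivializes $\pi^*\tau$. The automorphism $g$
fixes $s_B$ and multiplies $u$ by a primitive $3^t$-th root of unity. So for
$t\ge1$, a lift of $g$ preserving $V'$ differs from the natural lift by a
primitive $3^{t+1}$-th root of unity. It has order $3^{t+1}$, and the quotient
is $\tilde Z$ itself rather than a triple cover.
\end{remark}

\begin{remark}
(1) The rational homology and the singularities alone do not force
\eqref{ext} to split. Take the quotient of $\bbP^2$ by the diagonal action of
$C_3$ with weights $0,1,2$. It has three points of type $\frac13(1,2)$, and its
smooth locus has fundamental group $\langle g\rangle\cong C_3$. Form the
connected sum with $S^1\times S^3$, whose fundamental group is generated by
$a$, and perform surgery on a loop in the class $a^3g^{-1}$. The result is a
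smooth $4$-orbifold with the same singular points and Betti numbers. For it,
\eqref{ext} reads $0\to C_3\to C_9\to C_3\to0$.

(2) The sequence does split if $\pi_1(Z^0)$ embeds in $D^*/\ell^*$ for a
division algebra $D$ of degree $3$ with centre $\ell$. This is the kind of
group in which the lattices of fake projective planes lie \cite{PY},
\cite{CS}. Indeed, a local group is non-trivial by Lemma \ref{char}, and its
generator lifts to some $z\in D\setminus\ell$ with $z^3\in\ell$. Then
$\ell(z)$ is a cubic field, so the reduced norm of $z$ is $z^3$, which is not a
cube in $\ell$. The reduced norm map to $\ell^*/(\ell^*)^3$ therefore yields a
ramified character of order $3$.
\end{remark}

\end{document}
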